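\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\vphi}{\varphi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Limit shapes of convex hull peeling with vanishing densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$\langle Du,\cof(-D^2u)\,Du\rangle=f^2,$$
which describes the convex layers of a large random sample in $\R^d$
with continuous density $f>0$. Calder and Smart posed the problem of
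proving uniqueness when $f\ge 0$. We show that uniqueness fails in every
dimension $d\ge2$. We also construct a continuous density for which the
rescaled depth, the rescaled number of layers and the peeling median
almost surely have no limit. Uniqueness and convergence do hold if
$f^{1/\gamma}$ is Lipschitz and $\gamma$ is large enough. For densities
that vanish on a line segment the critical value is
$\gamma=\frac{d-1}2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the uniqueness of viscosity solutions of
the Dirichlet problem
\begin{equation}\label{eqn-main}
\langle Du,\cof(-D^2u)\,Du\rangle=f^2\quad\mbox{in }\om,
\qquad u=0\quad\mbox{on }\partial\om,
\end{equation}
where $\om\subset\R^d$, $d\ge2$, is a bounded convex domain and
$$f\in C(\overline\om),\qquad f\ge0.$$
Solutions are required to be continuous, nonnegative and quasi-concave,
that is, their superlevel sets are convex.

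The problem comes from convex hull peeling. For a finite set
$X\subset\R^d$ let
$$K_1=\conv X,\qquad K_{j+1}=\conv(X\cap\inter K_j),\qquad
h_X=\sum_{j\ge1}\mathbf 1_{\inter K_j}.$$
The function $h_X$ is the peeling depth. The number $L(X)$ of nonempty
sets $K_j$ is the number of layers, and the centroid of the last layer
$X\cap K_{L(X)}$ is the peeling median. These notions are used in
statistics to order multivariate data, see Barnett \cite{B}.

Let $Z_N$ consist of the first $N$ terms of a sequence of independent
points with density $f$. For the uniform density in a ball, Dalal
\cite{Da} proved that the expectation of $L(Z_N)$ has order
$N^{2/(d+1)}$. Limit theorems for the outermost layers were obtained by
Calka and Quilan \cite{CQ1,CQ2}. The result closest to ours is due to
Calder and Smart \cite{CS}. They showed that if $f>0$ in
$\overline\om$, then \eqref{eqn-main} has a unique solution $u$ and
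\begin{equation}\label{eqn-limit}
N^{-\frac2{d+1}}\,h_{Z_N}\to\alpha\,u\qquad\mbox{uniformly, almost surely,}
\end{equation}
with $\alpha>0$ depending only on $d$.

Positivity of $f$ excludes, among others, all distributions with
non-convex support. It is needed in \cite{CS} because strict
subsolutions are obtained by multiplication with a constant, which gains
nothing where $f=0$. Proving uniqueness for $f\ge0$ is stated there as
an open problem \cite[Problem 1.6]{CS}, and we know of no later work that
decides it. We show that uniqueness is false in general, and that the
limit \eqref{eqn-limit} may not exist. We also give a regularity
condition on $f$ under which both statements are true, with no
restriction on the zero set.

Our problem is related to the work of Daskalopoulos and Savin \cite{DS}.
If the level surfaces $\{u=t\}$ are written as convex graphs
$x_d=g(x',t)$, then \eqref{eqn-main} becomes the parabolic
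Monge-Amp\`ere equation
$$g_t=b\,(\det D^2g)^p,\qquad p=\tfrac1{d+1},\quad b=f^{-\frac2{d+1}}.$$
In \cite{DS} this equation is studied for coefficients which are only
bounded between two positive constants. After an affine normalization
and a comparison with quadratic barriers, the time needed to cross a
section with base $S$ and height $r$ is estimated in terms of $|S|$ and
$r$ alone, and this estimate is iterated over all scales. In our
notation the crossing time is of order
\begin{equation}\label{eqn-time}
\big(f\,|S|\,r\big)^{\frac2{d+1}}.
\end{equation}
The theorems of \cite{DS} do not apply here since $b$ is unbounded, but
the law \eqref{eqn-time} agrees with the scaling in both halves of this paper.

For the counterexamples we use sections of radius $\rho$ and height
$\rho^m$ around a line, and a density of size $\rho^{(m-2)(d-1)/2}$. By
\eqref{eqn-time} the speed of the level surfaces then has the same order
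at every scale, and we exploit the constant which \eqref{eqn-time} leaves
undetermined. We arrange the density in thin stripes. A surface that cuts
across the stripes responds to the average of $f^2$. A surface parallel
to them responds to the average of $f^{2/(d+1)}$. A sample which is too
small to resolve them sees the average of $f$. As a result there is a
slow motion and a fast motion, and the choice between them is made in an
arbitrarily small neighborhood of the line (see Proposition
\ref{prop-states}). The precise statements are the following.

\begin{thm}\label{thm-nonunique}
Let $d\ge2$ and $0<\gamma<\frac{d-1}2$. There exist a smooth bounded
convex domain $\om$ and a function $f\ge0$, smooth and positive outside
a line segment, such that $f^{1/\gamma}$ is Lipschitz in $\overline\om$
and \eqref{eqn-main} has uncountably many solutions.
\end{thm}

\begin{thm}\label{thm-nolimit}
Let $d\ge2$. There exist a smooth bounded convex domain $\om\ni0$ and a
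probability density $f\in C(\overline\om)$, smooth and positive outside
a line segment, such that almost surely

a) neither $N^{-\frac2{d+1}}h_{Z_N}(0)$ nor $N^{-\frac2{d+1}}L(Z_N)$
converges;

b) the peeling median of $Z_N$ does not converge.
\end{thm}

For uniqueness we consider sections of height $r$ and
base of unit size. If $f\le Cr^\gamma$, such a section is crossed in time
$Cr^{2(\gamma+1)/(d+1)}$, and we compare this time with the number of
crossings that can take place near the set
$$\Gamma:=\{f=0\}\cap\overline{\{f>0\}}.$$
We write $\dim\Gamma$ for its upper box dimension, with
$\dim\emptyset=0$.

\begin{thm}\label{thm-unique}
Assume that $f^{1/\gamma}$ is Lipschitz in $\overline\om$ for some
$\gamma>0$ with
\begin{equation}\label{eqn-gamma}
\frac{2(\gamma+1)}{d+1}>\min\Big\{\dim\Gamma,\ \frac{d+1}2\Big\}.
\end{equation}
Then \eqref{eqn-main} has exactly one solution $u$. If $f$ is a
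probability density, then \eqref{eqn-limit} holds.
\end{thm}

When $\Gamma$ is a segment, \eqref{eqn-gamma} reads
$\gamma>\frac{d-1}2$, so this threshold is sharp by Theorem
\ref{thm-nonunique}. When $\gamma>\frac{(d-1)(d+3)}4$ the zero set is
arbitrary. In the plane the theorem covers every Lipschitz density with
$\dim\Gamma<4/3$. It also covers the restriction to $\overline\om$ of any
nonnegative function in $C^2(\R^2)$, since the square root of such a
function is locally Lipschitz. We do not decide the case of equality in
\eqref{eqn-gamma}, nor its sharpness when $\dim\Gamma>1$, and we have no
explicit modulus of continuity for the density in Theorem
\ref{thm-nolimit}.

We remark that oscillations at infinitely many scales were used by
Nadirashvili \cite{N} and Safonov \cite{S} to disprove uniqueness for
linear elliptic equations with measurable coefficients. In our examples
the operator is fixed and the data are continuous.

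Section 2 contains the definitions and the one result of \cite{CS} that
we need. In section 3 we show that the upper and lower limits of the
rescaled depth are a subsolution and a supersolution. Theorem
\ref{thm-unique} is proved in section 4. In section 5 we construct the
striped densities and their barriers, and in section 6 we deduce Theorems
\ref{thm-nonunique} and \ref{thm-nolimit}.

\section{Preliminaries}

Points of $\R^d$ are written as $x=(x',x_d)$. For a vector $p\ne0$ and a
symmetric matrix $A$ we set
$$F(p,A):=|p|^2\prod_{i=1}^{d-1}(\lambda_i)_+,$$
where $\lambda_i$ are the eigenvalues of the quadratic form $-A$
restricted to $p^\perp$, and we let $F(0,A)=0$. The function $F$ is
continuous and nonincreasing in $A$, and it equals
$\langle p,\cof(-A)p\rangle$ when $A\le0$ on $p^\perp$. We abbreviate
$F(\vphi)=F(D\vphi,D^2\vphi)$. If the superlevel sets of $\vphi$ are
convex, then $F(\vphi)$ is $|D\vphi|^{d+1}$ times the Gauss curvature of
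the level surface. For a smooth nondecreasing function $\Theta$ we have
\begin{equation}\label{eqn-relabel}
F(\Theta(\vphi))=\Theta'(\vphi)^{d+1}F(\vphi).
\end{equation}

\begin{defn}\label{def-sol}
Let $u,v$ be bounded nonnegative functions in $\overline\om$ which vanish
on $\partial\om$.

We call $u$ a subsolution for the density $f$ if it is upper
semicontinuous and $F(\vphi)\le f^2$ at each local maximum point in $\om$
of $u-\vphi$, for all $\vphi\in C^2$.

We call $v$ a supersolution if it is lower semicontinuous and
quasi-concave, and $F(\vphi)\ge f^2$ at each local minimum point in $\om$
of $v-\vphi$, for all $\vphi\in C^2$.

A solution of \eqref{eqn-main} is a function with both properties.
\end{defn}

If $v$ is quasi-concave and $v-\vphi$ has a local minimum at $y$, then
\begin{equation}\label{eqn-adm}
D^2\vphi(y)\le0\quad\mbox{on } D\vphi(y)^\perp,
\end{equation}
since otherwise $v(y\pm b)>v(y)$ for some small vector $b$. As usual,
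solutions are stable under uniform convergence of $u$ and $f$.

\begin{lem}\label{lem-barrier}
Let $u$ be a subsolution and let $V\in C^2(\overline\om)$ be positive,
with $F(V)>f^2$ in $\{V\le t\}$. Then $u\le V$ in $\{V<t\}$.
\end{lem}

\begin{proof}
Given $t'<t$, choose a smooth $\Theta$ with $\Theta(s)=s$ for $s\le t'$,
$\Theta'\ge1$, and $\Theta(s)\to\infty$ as $s\to t$. By
\eqref{eqn-relabel}, $u-\Theta(V)$ cannot have a positive maximum in
$\{V<t\}$. Thus $u\le V$ in $\{V\le t'\}$.
\end{proof}

The next estimate is the upper bound in \eqref{eqn-time}, proved with a
quadratic barrier as in \cite[Section 3]{DS}.

\begin{lem}\label{lem-holder}
Every solution satisfies $|u(x)-u(y)|\le C|x-y|^{\frac2{d+1}}$, with $C$
depending only on $d$, $\max f$ and the diameter $D$ of $\om$.
\end{lem}

\begin{proof}
The set $\{u>u(y)\}$ is open and convex and does not contain $y$. So we
may assume that $y=0$ and $u\le u(0)$ in $\{x_d\le0\}$. For $r>0$ and
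$C$ large, the function
$$V=u(0)+Cr^{-\frac{d-1}{d+1}}\big(x_d+r(D^2-|x'|^2)\big)$$
satisfies $F(V)=2^{d-1}C^{d+1}>f^2$. It lies above $u$ on the boundary of
$\om\cap\{x_d>0\}$, and therefore also inside. We take $r=|x-y|$.
\end{proof}

We turn to peeling. The depth $h_X$ is quasi-concave, increases with $X$
and is invariant under affine maps. It also has the following
properties, of which the first two form the dynamic programming
principle of \cite{CS}.
\begin{enumerate}[(P1)]
\item For each $x$ there is an open half-space $H$, with
$x\in\partial H$, such that $h_X\le h_X(x)$ in $H$ and
$h_X\le h_X(x)-1$ in $X\cap H$.
\item If $h_X(x)\ge1$, then every open half-space $H$ with
$x\in\partial H$ contains a point $y\in X$ with $h_X(y)\ge h_X(x)-1$.
\item If $h_X\ge k$ in a set $E$, then $h_X\ge k+h_{X\cap E}$ in $E$.
\end{enumerate}
Indeed, with $k=h_X(x)$, we take $H$ disjoint from $K_{k+1}$ in (P1) and
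a vertex of $K_k$ in (P2). Property (P3) follows from
$K_j(X\cap E)\subset K_{k+j}(X)$.

For an ellipsoid $E=a+AB_1$ and a constant $c>0$ let
$$\psi_{E,c}(x):=\frac{d+1}{2d}\,\big(c\,|\det A|\big)^{\frac2{d+1}}
\Big(1-|A^{-1}(x-a)|^{\frac{2d}{d+1}}\Big)_+ .$$
Then $F(\psi_{E,c})=c^2$ in $E\setminus\{a\}$. We use the main theorem of
\cite{CS} only for the uniform density in a ball.

\smallskip

{\bf Theorem} \cite[Theorem 1.2]{CS}. {\it There is $\alpha=\alpha(d)>0$
such that, if $Y_n$ is a Poisson process of intensity $n$ in $B_1$, then
for every $\eps>0$
$$\sum_{n=1}^\infty\mathbb P\Big(\sup\big|n^{-\frac2{d+1}}h_{Y_n}
-\alpha\,\psi_{B_1,1}\big|>\eps\Big)<\infty.$$}

We realize all samples by means of one Poisson process $\Pi$ of unit
intensity in $\R^d\times(0,\infty)$. For real $n>0$ we set
\begin{align*}
X_n&:=\{x\in\om:\ (x,s)\in\Pi\mbox{ for some }s\le nf(x)\},\\
Y_n^{E,c}&:=\{x\in E:\ (x,s)\in\Pi\mbox{ for some }s\le nc\},
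\end{align*}
and
$$\iota_n:=\alpha^{-1}n^{-\frac2{d+1}},\qquad u_n:=\iota_n\,h_{X_n}.$$
By affine invariance and the Borel-Cantelli lemma, almost surely
\begin{equation}\label{eqn-ell}
\iota_n\,h_{Y_n^{E,c}}\to\psi_{E,c}\quad\mbox{uniformly as $n\to\infty$,
for all $E$ and $c$.}
\end{equation}
This holds first for integer $n$ and a countable dense set of pairs
$(E,c)$, and then in general by monotonicity.

If $f\not\equiv0$, the points of $\bigcup_nX_n$, listed in their order of
appearance, are independent with density $f/\int f$. For this sequence
\begin{equation}\label{eqn-iid}
X_n=Z_{\#X_n},\qquad \#X_n/n\to\int f\quad\mbox{almost surely,}
\end{equation}
and each $Z_N$ is one of the sets $X_n$. It is therefore enough to study
$X_n$.

\section{Subsolutions and supersolutions from peeling}

In this section $f\ge0$ is any continuous function. We consider the
relaxed limits
$$\overline u(x):=\limsup_{n\to\infty,\ y\to x}u_n(y),\qquad
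\underline u(x):=\liminf_{n\to\infty,\ y\to x}u_n(y),$$
and follow the method of Barles and Souganidis \cite{BS}, with the depth
functions of ellipsoids in place of test functions.

\begin{prop}\label{prop-relaxed}
On the event \eqref{eqn-ell}, $\overline u$ is a subsolution and
$\underline u$ is a supersolution.
\end{prop}

\begin{proof}
Let $x_0\in\partial\om$ and choose coordinates with $x_0=0$,
$\om\subset\{x_d>0\}\cap B_D$. For $0<r<1$ the ellipsoid
$$E=\{r|x'|^2+(x_d-D)^2<(1+2r)D^2\}$$
contains $\overline\om$. Hence $\overline u\le\psi_{E,c}$ for $c>\max f$.
Since $\psi_{E,c}(0)\le Cr^{2/(d+1)}$, both limits are bounded and vanish
on $\partial\om$. If $\underline u>t$ at two points, then for large $n$
we have $u_n>t$ in fixed balls around them, and hence in the convex hull
of these balls. Thus $\underline u$ is quasi-concave.

\smallskip

{\it The upper limit.} Assume that $\overline u-\vphi$ has a local
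maximum at $x_0\in\om$ and that $F(\vphi)(x_0)>c^2$ for some $c>f(x_0)$.
Then $D\vphi(x_0)\ne0$, which forces $\overline u(x_0)>0$, and the level
surface of $\vphi$ has positive definite second fundamental form at
$x_0$. Choose $E\ni x_0$ so that the level surface of $\psi:=\psi_{E,c}$
through $x_0$ has the same inner normal and a slightly smaller second
fundamental form. Since $F(\psi)=c^2$, we get
$|D\psi(x_0)|<|D\vphi(x_0)|$. There is a quadratic polynomial $\Theta$,
with $\Theta''$ large, such that $\Theta(\psi)-\vphi$ has zero gradient
and positive definite Hessian at $x_0$.

Write $Y_n=Y_n^{E,c}$ and $\psi_n=\iota_nh_{Y_n}$. In a small closed ball
$B$ around $x_0$ the function $\overline u-\Theta(\psi)$ has a strict
maximum at $x_0$. Also $\Theta'>1$ near $\psi(B)$, and
$X_n\cap B\subset Y_n$. Along a sequence $n\to\infty$ there are maximum
points $x_n$ of $u_n-\Theta(\psi_n)$ in $B$ with $x_n\to x_0$ and
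$u_n(x_n)\to\overline u(x_0)$.

Let $H_n$ be given by (P1) for $Y_n$ at $x_n$. As $\psi_n\le\psi_n(x_n)$
in $H_n$, these half-spaces converge to
$$H:=\{x:\ D\psi(x_0)\cdot(x-x_0)<0\}.$$
By (P2) there is $y_n\in X_n\cap H_n$ with
$u_n(y_n)\ge u_n(x_n)-\iota_n$. Let $y$ be a limit point of $y_n$. On the
segment $[x_0,y]\subset\overline H$ we have
$\overline u\ge\overline u(x_0)$, by the quasi-concavity of $u_n$, and
$\psi\le\psi(x_0)$. The maximum is strict, so $y=x_0$. Hence for large
$n$ the point $y_n$ belongs to $B\cap Y_n\cap H_n$, and
$\psi_n(y_n)\le\psi_n(x_n)-\iota_n$. Since $\Theta'>1$, the function
$u_n-\Theta(\psi_n)$ is larger at $y_n$ than at $x_n$, a contradiction.

\smallskip

{\it The lower limit.} Assume that $\underline u-\vphi$ has a local
minimum at $x_0\in\om$ and that $F(\vphi)(x_0)<c^2$ with $0<c<f(x_0)$. If
$D\vphi(x_0)=0$, then for small $r$ and large $n$ we have
$u_n\ge\underline u(x_0)-Cr^2$ in $B_r(x_0)$. Now (P3) and
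\eqref{eqn-ell} give
$$\underline u(x_0)\ge\underline u(x_0)-Cr^2+
\tfrac{d+1}{2d}\,c^{\frac2{d+1}}r^{\frac{2d}{d+1}},$$
which is false for small $r$.

So $D\vphi(x_0)\ne0$, and by \eqref{eqn-adm} the second fundamental form
of the level surface is nonnegative. We choose $\psi=\psi_{E,c}$ with a
slightly larger form, and $\Theta''$ large and negative. Then
$\underline u-\Theta(\psi)$ has a strict minimum at $x_0$ in a small ball
$B$, while $0<\Theta'<1$ near $\psi(B)$ and $Y_n\cap B\subset X_n$. Let
$x_n\to x_0$ be minimum points of $u_n-\Theta(\psi_n)$ in $B$ with
$u_n(x_n)\to\underline u(x_0)$, and let $H_n$ be given by (P1) for $X_n$
at $x_n$. In any limit of the $H_n$ we have
$\underline u\le\underline u(x_0)$, and therefore $\psi\le\psi(x_0)$ near
$x_0$. Thus again $H_n\to H$. By (P2) there are $y_n\in Y_n\cap H_n$ with
$\psi_n(y_n)\ge\psi_n(x_n)-\iota_n$. They converge to $x_0$, the only
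point of $\overline H$ where $\psi\ge\psi(x_0)$. Hence $y_n\in X_n$ and
$u_n(y_n)\le u_n(x_n)-\iota_n$ for large $n$. Since $0<\Theta'<1$, this
contradicts the choice of $x_n$.
\end{proof}

\section{Uniqueness}

Theorem \ref{thm-unique} is a consequence of the following comparison
principle, to which this section is devoted.

\begin{thm}\label{thm-comp}
Let $f$ be as in Theorem \ref{thm-unique}. If $u$ is a subsolution and
$v$ is a supersolution, then $u\le v$.
\end{thm}

The first lemma allows us to insert small jumps in a supersolution, and
counts how many are needed in order to have one near each point of a
given set.

\begin{lem}\label{lem-chain}
Let $v$ be a supersolution for a continuous density $f$. There is a
family $\mathcal C$ of open convex subsets of $\om$ with the following
properties.

a) For $C_1,\dots,C_k\in\mathcal C$ and $a_i\ge0$, the function
$\tilde v=v+\sum a_i\mathbf 1_{C_i}$ is a supersolution. If $y\in C_i$
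and $y'\notin C_i$, then $\tilde v(y')\le\tilde v(y)-a_i$.

b) Let $0<\eta<1$, and assume that $\Sigma\subset\overline\om$ is covered
by $k_0$ balls of radius $\eta$. There is a subfamily with at most
$\min\{k_0,\,C(\om)\,\eta^{-\frac{d+1}2}\}$ members such that each
$y\in\om$ with $\dist(y,\Sigma)\le2\eta$ and $\dist(y,\partial\om)>8\eta$
belongs to a member which does not contain $B_{8\eta}(y)$.
\end{lem}

\begin{proof}
For $0\le s<\sup v$ let $A_s$ be the closure of the open convex set
$\{v>s\}$. Put $A_0^-=\overline\om$ and $A_s^-=\bigcap_{s'<s}A_{s'}$ for
$0<s\le\sup v$. For $s=\sup v$ let $A_s$ be a single point of $A_s^-$.
The map $s\mapsto A_s$ is right continuous with left limits $A_s^-$.
Therefore the compact convex sets
$$(1-t)A_s^-+tA_s,\qquad 0\le s\le\sup v,\quad 0\le t\le1,$$
are nested and form a path from $\overline\om$ to a point, which is
continuous in the Hausdorff distance. Let $\mathcal C$ consist of their
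interiors. Each $C\in\mathcal C$ satisfies
$$\{v>s\}\subset C\subset\{v\ge s\}\quad\mbox{for some }s.$$

a) The members of $\mathcal C$ and the sets $\{v>s\}$ together are
totally ordered by inclusion. This gives the last assertion of a) and the
quasi-concavity of $\tilde v$. Lower semicontinuity is clear.

Let $\vphi$ touch $\tilde v$ from below at $y\in\om$. We may assume
$f(y)>0$. Put $c=\vphi(y)$ and $v_1=v-v(y)+c$. At points where $v<v(y)$
we have $\mathbf 1_{C_i}\le\mathbf 1_{C_i}(y)$ for all $i$, so that
$\tilde v\le v_1$. At the other points $v_1\ge c$. Hence
$\min\{\vphi,c\}\le v_1$ near $y$.

Let $\vphi_1=\vphi-|x-y|^4$. We claim that $v_1-\min\{\vphi_1,c\}$ has a
strict local minimum at $y$. If it vanished at a nearby point $x\ne y$,
then $\vphi(x)>c=v_1(x)$, and $v$ would have a local minimum at $x$. This
is impossible where $f>0$. Now approximate $\min\{\cdot,c\}$ uniformly by
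smooth functions $\Theta_j$ with $0\le\Theta_j'\le1$. At local minimum
points $y_j\to y$ of $v_1-\Theta_j(\vphi_1)$ we find from
\eqref{eqn-relabel} that $F(\vphi_1)\ge f^2$. In the limit,
$F(\vphi)(y)\ge f^2(y)$.

b) For compact convex $A$, the number $\dist(y,\R^d\setminus A)$ is
$1$-Lipschitz in $y$ and in $A$. For each center $z\in\om$ of the
covering with $\dist(z,\partial\om)\ge4\eta$, we choose $A$ on the path
with $\dist(z,\R^d\setminus A)=4\eta$. Each $y$ as in the statement is
within $3\eta$ of such a center, so these sets suffice.

For the second bound we use parallel bodies, as in Dudley \cite{Du}. If
$A'\subset A$ are at Hausdorff distance $\eta$, then
$(A+B_1)\setminus(A'+B_1)$ contains a cap of height $\eta$ of a unit
ball, whose volume is at least $c\eta^{(d+1)/2}$. So the path can be
traversed in $C\eta^{-(d+1)/2}$ steps of Hausdorff length at most $\eta$.
If $A$ is the last of the resulting sets that contains $y$ in its
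interior, then $\dist(y,\R^d\setminus A)\le\eta$.
\end{proof}

The second lemma is the estimate on the crossing time. We compare $u$ and
$v$ at a distance $r\,w(x)$, where
$$w(x):=1+|x|^2.$$
The convexity of $w$ adds a curvature of order $r$ to the level surfaces.
Comparisons over balls of variable radius go back to Caffarelli \cite{C},
and the possibility of gaining strictness by bending the level surfaces
is mentioned in \cite{CS}.

\begin{lem}\label{lem-cross}
Assume that $f^{1/\gamma}$ is Lipschitz, and let $\lambda>1$, $M_0>0$.
Let $u$ be a subsolution for $f$, and let $v$ be a supersolution for
$\lambda^2f$ with $\max(u-v)\ge M_0$. Set
$$M(r):=\max\{u(x)-v(y):\ x,y\in\overline\om,\ |x-y|\le r\,w(x)\}.$$
There are constants $r_0,C>0$, which do not depend on $v$, such that for
$0<r\le r_0$:

a) $M(r)\le M(0)+Cr^{\frac{2(\gamma+1)}{d+1}}$;

b) if $M(r)>M(0)$, then there exist $x,y\in\om$ with
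$$u(x)-v(y)\ge M(0),\qquad |x-y|\le Cr,\qquad 0<f(x)\le Cr^\gamma.$$
\end{lem}

\begin{proof}
The function $M$ is nondecreasing and upper semicontinuous. At a
maximizing pair $x$ lies in the compact set $\{u\ge M_0\}\subset\om$, so
also $y\in\om$ if $r\le2r_0$ and $r_0$ is small.

Assume that $M-\Psi$ has a local maximum at $s\in(0,2r_0)$, where $\Psi$
is $C^2$ and $\Psi'(s)>0$, and let $(x,y)$ realize $M(s)$. We claim that
\begin{equation}\label{eqn-claim}
0<f(x)\le Cs^\gamma,\qquad \Psi'(s)\le Cs^{\frac{2(\gamma+1)}{d+1}-1}.
\end{equation}

Since $\Psi'(s)>0$, $M$ is not constant on the left of $s$, and so
$|x-y|=s\,w(x)$. Thus $(x,y)$ is a local maximum point of
$$u(x)-v(y)-\Phi(x,y),\qquad \Phi(x,y):=\Psi\big(|x-y|/w(x)\big).$$
With $e=(x-y)/|x-y|$ and $\kappa=\Psi'(s)/w(x)$ we have
$$p:=D_x\Phi=\kappa\,(e-s\,Dw(x)),\qquad q:=-D_y\Phi=\kappa\,e.$$
For $a\in p^\perp$ let $b=a-(a\cdot e)e\in q^\perp$. Note that
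$a\cdot e=s\,a\cdot Dw(x)$. Hence for small $t$
$$\frac{|x+ta-y-tb|}{w(x+ta)}=s-\frac{s\,t^2|a|^2}{w(x+ta)},$$
and the second derivative of $\Phi$ in the direction $(a,b)$ equals
$-2\kappa s|a|^2$.

By the theorem on sums \cite[Theorem 3.2]{CIL}, for each $\eps>0$ there
are a limiting superjet $(p,P)$ of $u$ at $x$ and a limiting subjet
$(q,Q)$ of $v$ at $y$ with
$\operatorname{diag}(P,-Q)\le D^2\Phi+\eps(D^2\Phi)^2$. For small $\eps$
we obtain
$$-P(a,a)\ge-Q(b,b)+\kappa s|a|^2\qquad\mbox{for all }a\in p^\perp.$$
By \eqref{eqn-adm}, $Q\le0$ on $q^\perp$. The map $a\mapsto b$ has
Jacobian $|p\cdot e|/|p|$, and the determinant is superadditive on
nonnegative matrices. Therefore
$$f^2(x)\ge F(p,P)\ge\Big(\frac{p\cdot e}\kappa\Big)^2F(q,Q)
+|p|^2(\kappa s)^{d-1}.$$
Here $p\cdot e=\kappa(1+O(s))$ and $F(q,Q)\ge\lambda^4f^2(y)$. If $r_0$
is small we conclude that
\begin{equation}\label{eqn-gain}
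f^2(x)\ge\lambda^2f^2(y)+\tfrac12\,\kappa^{d+1}s^{d-1}.
\end{equation}
In particular $f(x)>0$ and
$$(1-\lambda^{-1/\gamma})\,f^{1/\gamma}(x)\le
f^{1/\gamma}(x)-f^{1/\gamma}(y)\le Cs.$$
This is the first part of \eqref{eqn-claim}. Inserting it in
\eqref{eqn-gain} we get $\kappa^{d+1}\le Cs^{2\gamma-d+1}$, which is the
second part.

Let $\Psi_0$ be smooth and nondecreasing on $[0,2r)$, zero on $[0,r]$,
with $\Psi_0\to\infty$ at $2r$. For
$\Psi(s)=C's^{2(\gamma+1)/(d+1)}+\Psi_0(s)$ with $C'$ large,
\eqref{eqn-claim} shows that the maximum of $M-\Psi$ is attained at $0$.
This proves a). In case b) we take $\Psi(s)=\eps s+\Psi_0(s)$ with
$0<\eps r<M(r)-M(0)$. The maximum is then attained at some
$s\in(0,2r)$, and \eqref{eqn-claim} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comp}]
If the conclusion fails, there is $\lambda>1$ such that
$v_0:=\lambda^{4/(d+1)}v$ satisfies $\max(u-v_0)=:2M_0>0$. The function
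$v_0$ is a supersolution for $\lambda^2f$. Let $r_0$ and $C$ be the
constants of Lemma \ref{lem-cross}, and fix $k$ with
$$\min\Big\{\dim\Gamma,\frac{d+1}2\Big\}<k<\frac{2(\gamma+1)}{d+1}.$$
Let $\eta>0$ be small, in particular much smaller than $r_0$ and than the
distance from $\{u\ge M_0\}$ to $\partial\om$. By compactness there is
$r\in(0,\eta)$ such that $Cr\le\eta$ and
\begin{equation}\label{eqn-near}
0<f(x)\le Cr^\gamma\quad\Longrightarrow\quad\dist(x,\Gamma)\le\eta.
\end{equation}
(If $\Gamma=\emptyset$, this means that there is no such $x$.)

We apply Lemma \ref{lem-chain} to $v_0$ and add two groups of jumps. The
first corresponds to $\Sigma=\Gamma$ at scale $\eta$. It has at most
$\eta^{-k}$ members, and we give each of them the height $M_0\eta^k/2$.
The second corresponds to $\Sigma=\overline\om$ at scale $r/8$, with
positive heights whose sum is $M_0/2$. The resulting supersolution
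$\tilde v$ satisfies $\max(u-\tilde v)\ge M_0$. We define $M$ with $u$
and $\tilde v$.

Starting from a maximum point of $u-\tilde v$ and moving $y$ across a
jump of the second group, we see that $M(r)>M(0)$. Let $x,y$ be given by
Lemma \ref{lem-cross} b). By \eqref{eqn-near},
$\dist(y,\Gamma)\le2\eta$. So there is $y'\in B_{8\eta}(y)$ with
$\tilde v(y')\le\tilde v(y)-M_0\eta^k/2$. Since $|x-y'|\le9\eta$, part a)
of the lemma gives
$$\tfrac12M_0\,\eta^k\le M(9\eta)-M(0)\le
C(9\eta)^{\frac{2(\gamma+1)}{d+1}}.$$
This is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-unique}]
Uniqueness follows from Theorem \ref{thm-comp}. Together with Proposition
\ref{prop-relaxed} it also gives $\overline u\le\underline u$ almost
surely. Hence $\overline u=\underline u$ is a solution and $u_n$
converges to it uniformly. By \eqref{eqn-iid} we obtain
\eqref{eqn-limit}.
\end{proof}

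\section{The geometry of stripes}

Here we construct a family of densities for which the size of the
solution is decided arbitrarily close to the $x_d$-axis. We write
$\rho=|x'|$ and $z=x_d$, fix an even integer $m\ge4$, and let
$$\om:=\{z^2+\rho^m<1\},\qquad \ell:=(z^2+\rho^m)^{1/2}.$$
The mean of a $1$-periodic function $\beta$ is denoted by $\av\beta$.

For a function $V=V(\rho,z)$ and $\rho>0$ we have
\begin{equation}\label{eqn-rot}
F(V)=\Big(-\frac{V_\rho}\rho\Big)_+^{d-2}\,\mathcal Q(V)_+,\qquad
\mathcal Q(V):=-D^2V(\tau,\tau),\quad\tau:=(V_z,-V_\rho),
\end{equation}
where the derivatives are taken in the $(\rho,z)$-plane and the first
factor is absent if $d=2$. In particular, for
$$U_W:=1-z^2-W(\rho)\qquad\mbox{we have}\qquad
\mathcal Q(U_W)=4z^2W''+2W'^2.$$
We put $W_0=\rho^m$ and $F_0=F(U_{W_0})$. Then $F_0$ is comparable to
$\rho^{(m-2)(d-1)}\ell^2$.

\smallskip

The ingredients of the construction are chosen in the following order.

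\smallskip

1. Fix a ball $E\subset\subset\om\cap\{z>3/4,\ \rho>0\}$, let
$c=\inf_E\sqrt{F_0}$, and choose $\delta>0$ with
\begin{equation}\label{eqn-delta}
4\delta\le\min\{\max\psi_{E,c},\ 0.1\}.
\end{equation}
Fix $C_1$ such that $C_1^{d+1}(\rho^{m-2}/20)^{d-1}\ge2F_0$ in $\om$.

\smallskip

2. Choose a smooth positive $1$-periodic function $\beta$ with
\begin{equation}\label{eqn-beta}
\av\beta=1,\qquad
\max\Big\{\av{\beta^{\frac1{d+1}}},\ \av{\beta^{\frac2{d+1}}},\
\av{\beta^{\frac12}}^{\frac2{d+1}}\Big\}\le\frac\delta{2C_1}.
\end{equation}
The powers of $\beta$ inside these means are less than $1$, so any
sufficiently concentrated $\beta$ will do. Let $\Lambda=\max\beta^2\ge1$.

\smallskip

3. Define $G$ by $G(0)=G'(0)=0$ and
$$G''(\rho)=\rho^{m-2}\Big(\frac{m-1}{20}+\mu(\log_2\rho)\Big),$$
where $\mu\ge0$ is smooth and $1$-periodic, is larger than a big constant
near the integers, and has mean so small that
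\begin{equation}\label{eqn-G}
\rho^{m-1}/20\le G'\le\rho^{m-1}/10.
\end{equation}
Then $0\le G\le1/40$ in $\om$. The stripes will follow the level surfaces
of
$$\sigma:=z-G(\rho),\qquad F(\sigma)=G''\,(G'/\rho)^{d-2}.$$
Let $\chi(\rho)\in[0,1]$ be a smooth $1$-periodic function of
$\log_2\rho$ which vanishes near the integers and is different from $1$
only where $\mu$ is large. If the big constant is chosen suitably, then
\begin{equation}\label{eqn-sigma}
C_1^{d+1}F(\sigma)\ge2F_0\ \mbox{ in }\om,\qquad
(\delta/2)^{d+1}F(\sigma)\ge2\Lambda F_0\ \mbox{ where }\chi<1.
\end{equation}
We set $\zeta:=\chi(\rho)\,\theta(\sigma)$, where $\theta\in[0,1]$ is
smooth, $\theta=1$ on $(-\infty,0.6]$ and $\theta=0$ on $[0.7,\infty)$.

\smallskip

4. Choose a large integer $j_0$ and a smooth function $W_1$ on $[0,1]$
with
$$W_1=\Lambda W_0\ \mbox{ for }\rho\le2^{-j_0},\qquad W_1''\ge W_0'',
\qquad W_1\le W_0+0.01.$$
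By \eqref{eqn-rot},
\begin{equation}\label{eqn-W1}
F(U_{W_1})\ge F_0\ \mbox{ in }\om,\qquad
F(U_{W_1})\ge\Lambda F_0\ \mbox{ for }\rho\le2^{-j_0}.
\end{equation}

5. Finally, $\eps>0$ is small. From now on the constants $C$ and those in
$O(\cdot)$ may depend on steps 1--4, but not on $\eps$ or on the
parameters below.

\smallskip

Let $\mathcal P$ be the set of sequences $(i_j,\eps_j)_{j\ge0}$ with
$$i_j\in\{1,2\},\qquad i_j=1\ \mbox{ for }j<j_0,\qquad
0\le\eps_j\le\eps\,2^{-jm}.$$
With each of them we associate the density $f:=\sqrt{F_0\,b}$, where in
the shell $R_j:=\{2^{-j-1}\le\rho\le2^{-j}\}$, with $\beta_j:=\beta^{i_j}$,
\begin{equation}\label{eqn-b}
b:=\begin{cases}
1-\zeta+\zeta\,\beta_j(\sigma/\eps_j)&\mbox{if }\eps_j>0,\\[3pt]
\Big(\int_0^1\big(1-\zeta+\zeta\,\beta_j(s)\big)^{1/2}ds\Big)^2
&\mbox{if }\eps_j=0.
\end{cases}
\end{equation}
We have $b=1$ near the boundaries of the shells and in $\{z\ge3/4\}$, and
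$1/C\le b\le\Lambda$. Thus $f$ is smooth and positive off the axis, and
extends continuously by $0$ to the axis.

\begin{defn}
Assume that for some $J\ge j_0$ we have $\eps_j>0$ for $j<J$ and
$\eps_j=0$ for $j\ge J$. We call the parameter and its density fast if
$i_j=1$ for all $j\ge J$, and slow if $i_j=2$ for all $j\ge J$.
\end{defn}

We can now state the main result of the section.

\begin{prop}\label{prop-states}
If $\eps$ is small enough, then for each fast or slow density $f$ there
is $\eta>0$ such that:

a) every subsolution for $f+\eta$ satisfies $u\le0.88$ in $\{z\ge0.4\}$;

b) if $f$ is fast, every subsolution for $f+\eta$ satisfies
$u\le3\delta$ in $\{z\le0.5\}$;

c) if $f$ is slow, every supersolution for $f$ satisfies $v(0)\ge0.98$.
\end{prop}

The barriers are built with the usual correctors of periodic
homogenization for layered media, see \cite{BLP}. We need errors which
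are uniform over the shells. The first lemma treats level surfaces that
cut across the stripes.

\begin{lem}\label{lem-across}
Let $W=W_0$ or $W=W_1$, and assume $\eps_j>0$. There is a smooth function
$w_j$, supported in the interior of $R_j$, with $|w_j|\le C\eps$ and
$$F(U_W+w_j)=(1+O(\eps))\,F(U_W)\,\hat b\quad\mbox{in }
R_j\cap\overline\om,$$
where $0<\hat b\le b$, and $\hat b=b$ if $i_j=1$.
\end{lem}

\begin{proof}
Let $\hat\beta=\beta_j/\av{\beta_j}$ and
$\hat b=1-\zeta+\zeta\hat\beta(\sigma/\eps_j)$. Since
$\av{\beta^2}\ge\av\beta=1$, the function $\hat b$ has the stated
properties, and $\hat b\ge1/C$. Let $P$ be $1$-periodic with mean zero
and $P''=1-\hat\beta$.

The vector $\tau$ in \eqref{eqn-rot} for $U_W$ is $\tau_0=(-2z,W')$. By
\eqref{eqn-G}, the quantity $\tau_0\cdot D\sigma=W'+2zG'$ is comparable
to $\rho^{m-1}$. Also $\mathcal Q_0:=\mathcal Q(U_W)$ is comparable to
$\rho^{m-2}\ell^2$. We set
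$$w_j:=\eps_j^2\,A\,P(\sigma/\eps_j),\qquad
A:=\frac{\zeta\,\mathcal Q_0}{(\tau_0\cdot D\sigma)^2}.$$
Since $\rho^m\le\ell^2\le1$, we have
$$|\partial_\rho^k\partial_z^lA|\le C\rho^{-m-k}\ell^{2-l}
\quad\mbox{for }k+l\le2,\qquad \eps_j\le C\eps\rho^m.$$
It follows that $|w_j|\le C\eps$, $|\partial_zw_j|\le C\eps\ell$ and
$|\partial_\rho w_j|\le C\eps\rho^{m-1}$. So the first factor in
\eqref{eqn-rot} is multiplied by $1+O(\eps)$, and the vector $\tau$ for
$U_W+w_j$ satisfies
$$\tau=\tau_0+\big(O(\eps\ell),O(\eps\rho^{m-1})\big)
=\big(O(\ell),O(\rho^{m-1})\big).$$
This gives
$$\tau\cdot D\sigma=(1+O(\eps))\,\tau_0\cdot D\sigma,\qquad
-D^2U_W(\tau,\tau)=(1+O(\eps))\,\mathcal Q_0,$$
and, because $\rho^{m-1}/\ell\le\ell/\rho$,
$$|\tau\cdot DA|\le C\frac{\ell^3}{\rho^{m+1}},\qquad
|D^2A(\tau,\tau)|\le C\frac{\ell^4}{\rho^{m+2}},\qquad
|D^2\sigma(\tau,\tau)|\le C\rho^{m-2}\ell^2.$$
Therefore
\begin{align*}
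D^2w_j(\tau,\tau)&=AP''\,(\tau\cdot D\sigma)^2
+\eps_jP'\big(2(\tau\cdot DA)(\tau\cdot D\sigma)+A\,D^2\sigma(\tau,\tau)\big)\\
&\qquad+\eps_j^2P\,D^2A(\tau,\tau)\\
&=\zeta\,(1-\hat\beta)\,\mathcal Q_0+O(\eps)\,\mathcal Q_0.
\end{align*}
We conclude that $\mathcal Q(U_W+w_j)=(\hat b+O(\eps))\,\mathcal Q_0$.
\end{proof}

The second lemma treats level surfaces that follow the stripes.

\begin{lem}\label{lem-along}
If $f$ is fast, there is $V\in C^2(\overline\om)$ such that
$V=\delta(\sigma+2)$ for $\rho\le2^{-J}$,
$|V-\delta(\sigma+2)|\le C\eps$, and
$$F(V)>f^2\quad\mbox{in }\overline\om\cap\{\sigma\le0.6,\ \rho>0\}.$$
\end{lem}

\begin{proof}
For $j<J$ let $P_j$ be $1$-periodic with mean zero and
$$P_j'=C_1\big(\beta_j^{\frac1{d+1}}-\av{\beta_j^{\frac1{d+1}}}\big).$$
In $R_j$ we define $V=v(\rho,\sigma)$, where
$$v(\rho,\sigma):=\delta(\sigma+2)+\eps_j\,\chi(\rho)\,P_j(\sigma/\eps_j).$$
By \eqref{eqn-beta} we have $\delta/2\le v_\sigma\le C$, and
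$v_\sigma\ge C_1\beta_j^{1/(d+1)}(\sigma/\eps_j)$ where $\chi=1$. In the
variables $(\rho,\sigma)$,
$$-V_\rho=v_\sigma G'-v_\rho,\qquad
\mathcal Q(V)=v_\sigma^3G''-v_\sigma^2v_{\rho\rho}
+2v_\rho v_\sigma v_{\rho\sigma}-v_\rho^2v_{\sigma\sigma}.$$
Moreover
$$|v_\rho|\le C\eps_j/\rho,\qquad|v_{\rho\rho}|\le C\eps_j/\rho^2,\qquad
|v_{\rho\sigma}|\le C/\rho,\qquad|v_{\sigma\sigma}|\le C/\eps_j.$$
Thus $v_\rho=O(\eps\rho^{m-1})$ and the last three terms of
$\mathcal Q(V)$ are $O(\eps\rho^{m-2})$. We obtain
$$F(V)=(1+O(\eps))\,v_\sigma^{d+1}F(\sigma).$$
Let $\sigma\le0.6$. Where $\chi=1$ we have $b=\beta_j(\sigma/\eps_j)$ and
we use the first inequality of \eqref{eqn-sigma}. Where $\chi<1$ we have
$b\le\Lambda$ and we use the second one. In both cases
$F(V)\ge(2-C\eps)f^2$.

For $j\ge J$ we have $F(V)=\delta^{d+1}F(\sigma)$ in $R_j$, and
$b=\av{\beta^{1/2}}^2$ where $\zeta=1$. Now \eqref{eqn-beta} and
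\eqref{eqn-sigma} give $F(V)\ge2f^2$ for $\sigma\le0.6$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-states}]
In each case we have a barrier with a strict inequality off the axis, and
we perturb it in order to deal with the axis. On compact subsets of
$\{\rho\ge2^{-J}\}$ a strict inequality survives perturbations that are
small in $C^2$. So it suffices to check the perturbed barrier in the core
$\{\rho\le2^{-J}\}$, where there are no correctors.

\smallskip

a) Take the functions $w_j$ of Lemma \ref{lem-across} for $W=W_1$ and
$j<j_0$, and let
$$V:=1.01\Big(U_{W_1}+\sum_{j<j_0}w_j\Big)+0.02.$$
By the lemma and \eqref{eqn-W1}, $F(V)>f^2$ off the axis. Also $V>0$ in
$\overline\om$, $V(0)>1$, and $V\le0.88$ in $\{z\ge0.4\}$. We replace $V$
by $V-t\rho^2$ with $t>0$ small. By \eqref{eqn-rot} this does not
decrease $F(V)$ in the core, and it makes $F(V)$ positive on the axis
except at the origin. Hence $F(V)>(f+\eta)^2$ in the compact set
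$\{V\le0.9\}$ for some $\eta>0$, and Lemma \ref{lem-barrier} applies.

\smallskip

b) We subtract $t\rho^2$ from the function of Lemma \ref{lem-along} and
obtain, in the same way, a positive function $V$ with
$F(V)>(f+\eta)^2$ in $\{\sigma\le0.6\}$. For small $\eps$ and $t$,
$$\{z\le0.5\}\subset\{V<2.55\,\delta\},\qquad
\{V\le2.55\,\delta\}\subset\{\sigma\le0.6\}$$
in $\overline\om$, and we use Lemma \ref{lem-barrier} again.

\smallskip

c) By concavity of the square root,
$(1-\zeta+\zeta\beta^2)^{1/2}\ge1-\zeta+\zeta\beta$. Hence $b\ge1$ in the
core. Define $\tilde W$ by $\tilde W(0)=\tilde W'(0)=0$ and
$\tilde W''=\omega W_0''$, where $\omega$ is smooth, $|\omega|\le1$,
$\omega=-1$ near $0$ and $\omega=1$ for $\rho\ge t$. Then
$$|\tilde W'|\le W_0',\qquad\tilde W''\le W_0'',$$
and $\tilde W\to W_0$ in $C^2$ as $t\to0$. With the functions $w_j$ of
Lemma \ref{lem-across} for $W=W_0$ we set
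$$V:=0.99\Big(U_{\tilde W}+\sum_{j<J}w_j\Big)-0.01.$$
For small $t$ we have $F(V)<f^2$ off the axis. Outside the core this
follows from the lemma, and in the core from $F(U_{\tilde W})\le F_0$.
Moreover $V<0$ on $\partial\om$.

Assume that $v-V$ has a negative minimum, attained at $x_0$. Then
$x_0\in\om$ must lie on the axis. Near the axis $\tilde W=-\rho^m$, so for
small $s>0$
$$v(x_0\pm se_1)-v(x_0)\ge V(x_0\pm se_1)-V(x_0)>0.$$
This contradicts the quasi-concavity of $v$. Hence $v(0)\ge V(0)=0.98$.
\end{proof}

\section{Failure of uniqueness and of convergence}

We fix $\eps$ as in Proposition \ref{prop-states}. Both of the remaining
theorems rest on the fact that every density in our family can be
approximated by fast densities and also by slow ones.

\begin{proof}[Proof of Theorem \ref{thm-nonunique}]Choose $m$ so large that $(m-2)(d-1)\ge2m\gamma$. Let $f$ be the density
with $i_j=1$ and $\eps_j=\eps2^{-jm}$ for all $j$. With constants that
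now depend on $\eps$,
$$f\le C\rho^{\frac{(m-2)(d-1)}2}\le C\rho^{m\gamma},\qquad
|D\log f|\le C\rho^{-m}.$$
Hence $f^{1/\gamma}$ is Lipschitz.

For $J\ge j_0$ let $f_J^0$ and $f_J^1$ be the fast and the slow density
which have the same parameters as $f$ for $j<J$. Both converge uniformly
to $f$ as $J\to\infty$. Let $\eta_J\le1/J$ be admissible for $f_J^0$ in
Proposition \ref{prop-states}, and choose smooth functions $g_J^0$,
$g_J^1$ with
$$f_J^i<g_J^i<f_J^i+\eta_J\quad\mbox{in }\overline\om,\qquad i=0,1.$$
For $0\le s\le1$ the density $(1-s)g_J^0+sg_J^1$ is smooth and positive,
so by Theorem \ref{thm-unique} it has a unique solution $u_J^s$. By Lemma
\ref{lem-holder}, stability and uniqueness, $u_J^s$ depends continuously
on $s$. Proposition \ref{prop-states} gives
$$u_J^0(0)\le3\delta<0.1,\qquad u_J^1(0)\ge0.98.$$
Given $a\in[0.1,0.9]$, choose $s_J$ with $u_J^{s_J}(0)=a$. By Lemma
\ref{lem-holder} a subsequence of these functions converges uniformly.
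The limit solves \eqref{eqn-main} with density $f$ and takes the value
$a$ at the origin.
\end{proof}

In the last proof we use the second line of \eqref{eqn-b}. It was chosen
so that a sample of fixed size cannot distinguish very thin stripes from
$\eps_j=0$.

\begin{proof}[Proof of Theorem \ref{thm-nolimit}]
Take $m=4$. With the product topology, $\mathcal P$ is a compact
metrizable space. The fast parameters are dense in it, and so are the
slow ones.

The measure $f\,dx$ depends continuously on the parameter, in the weak
topology. Indeed, the shells $R_j$ with $j\ge J$ carry uniformly small
mass when $J$ is large. In a single shell only the limit $\eps_j\to0$ has
to be checked. There $(x',\sigma)$ are smooth coordinates with Jacobian
$1$, so $f$ converges weakly to its mean over the periodic variable. This
mean is the density defined by \eqref{eqn-b} for $\eps_j=0$.

For integer $n$ we consider the events
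\begin{align*}
\mathcal S_n&:=\{u_n(0)>0.95,\ \mbox{the last layer of $X_n$ lies in }
\{z<0.4\}\},\\
\mathcal F_n&:=\{u_n(0)<0.1,\ \iota_nL(X_n)<0.9,\
\mbox{the last layer of $X_n$ lies in }\{z>0.5\}\}.
\end{align*}
Recall that $h_X\le L(X)$ everywhere and $h_X\ge L(X)-1$ on the last
layer.

If $f$ is slow, Propositions \ref{prop-relaxed} and \ref{prop-states}
show that almost surely, for large $n$, we have $u_n(0)>0.95$ and
$u_n<0.89$ in $\{z\ge0.4\}$. Hence $\mathbb P(\mathcal S_n)\to1$.

If $f$ is fast, they show that for large $n$ we have $u_n<3.5\,\delta$ in
$\{z\le0.5\}$ and $u_n<0.89$ everywhere. Moreover
$X_n\supset Y_n^{E,c}$ for the ball in \eqref{eqn-delta}, so
$\max u_n>3.9\,\delta$ for large $n$. Hence
$\mathbb P(\mathcal F_n)\to1$.

Next, for fixed $n$ both probabilities are lower semicontinuous functions
on $\mathcal P$. To see this, note that if $k$ points and the origin are
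in general position, then a small displacement of the points changes
neither their division into layers nor the depth of the origin. So there
are open sets $O_k\subset(\R^d)^k$, independent of $f$, such that
$$\mathbb P(\mathcal S_n)=e^{-n\int f}\sum_{k\ge0}\frac{n^k}{k!}
\int_{O_k}f(x_1)\cdots f(x_k)\,dx_1\cdots dx_k,$$
where $f=0$ outside $\overline\om$. Each term is lower semicontinuous
under weak convergence of $f\,dx$. The same applies to $\mathcal F_n$.

It follows that for each $k\ge1$ the subsets
$$\Big\{\sup_{n\ge k}\mathbb P(\mathcal S_n)>1-2^{-k}\Big\}\qquad
\mbox{and}\qquad\Big\{\sup_{n\ge k}\mathbb P(\mathcal F_n)>1-2^{-k}\Big\}$$
of $\mathcal P$ are open and dense. By Baire's theorem some parameter
belongs to all of them. For its density $f$, the Borel-Cantelli lemma
shows that almost surely $\mathcal S_n$ occurs for infinitely many $n$,
and so does $\mathcal F_n$.

On $\mathcal S_n$ we have $\iota_nL(X_n)\ge u_n(0)>0.95$ and the median
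lies in $\{z<0.4\}$. On $\mathcal F_n$ we have $u_n(0)<0.1$,
$\iota_nL(X_n)<0.9$ and the median lies in $\{z>0.5\}$. In view of
\eqref{eqn-iid}, the probability density $f/\int f$ has the required
properties.
\end{proof}

\end{document}
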